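\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\intr}{\operatorname{int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdrysum}{\stackrel{\partial}{\sharp}}

\title{Plumbed 4-Balls and the Double 4-Space Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparks proved that infinitely many compact contractible 4-manifolds have the form $\B^4\cup_{\B^4}\B^4$, and that uncountably many contractible open 4-manifolds have the form $\R^4\cup_{\R^4}\R^4$. We give a short proof of both theorems. The compact examples are made by plumbing two 4-balls along knotted discs, so the splitting is part of their definition. The open examples are the interiors of boundary connected sums of these. We tell all of them apart by counting homomorphisms to symmetric groups.
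\end{abstract}

\section{Introduction to the Splitting Problem}

\subsection{Definitions, Motivation, and Statement of Results}

All constructions are piecewise linear, while the invariants that distinguish our examples are topological. We write $\approx$ for homeomorphism and $\intr$ for the interior of a manifold.

\begin{defn}
The notation $M=A\cup_C B$ means that $M=A\cup B$ and $A\cap B=C$. An $n$-manifold of this form is a \emph{closed splitter} if $A,B,C\approx\B^n$, and an \emph{open splitter} if $A,B,C\approx\R^n$. In either case it is said to \emph{split}. Open splitters are also said to have the \emph{double $n$-space property}.
\end{defn}

Gabai showed that the Whitehead manifold is an open splitter \cite{Gab}. This led Sparks to the following two theorems \cite{Spa15}, \cite{Spa18}, which we prove here by a simpler method.

\begin{thm}\label{closed}
There are infinitely many compact contractible $4$-manifolds which are closed splitters and whose boundaries have pairwise nonisomorphic, noncyclic, indecomposable fundamental groups. Their interiors are pairwise nonhomeomorphic open splitters.
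\end{thm}

\begin{thm}\label{open}
There are uncountably many pairwise nonhomeomorphic contractible open $4$-manifolds which split as $\R^4\cup_{\R^4}\R^4$.
\end{thm}

Here a group is \emph{indecomposable} if it is not a free product of two nontrivial groups.

The idea is as follows. A properly embedded locally flat disc in a 4-ball has a neighborhood $\B^2\times\B^2$. Take two such balls and identify the two neighborhoods, exchanging the factors. The result is two 4-balls meeting in a 4-ball, however the discs are knotted, and the knotting is recorded in the boundary. With discs made from the $(2,q)$ torus knot, $q$ an odd prime, the fundamental group of the boundary acts nontrivially on a set of $2q+1$ points, but on no set of fewer than $q$ points. This is enough to distinguish the examples and their infinite sums.

\subsection{Elementary Facts}

Besides collars and Van Kampen's theorem, we use the following classical facts.

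\begin{enumerate}
\item[(F1)] Two PL $n$-balls meeting in a PL $(n-1)$-ball in the boundary of each have as union a PL $n$-ball. The closed complement of a PL $n$-ball in $S^n$ is a PL $n$-ball \cite[Ch.~3]{RoSa}.
\item[(F2)] A manifold which is an increasing union of a sequence of open $n$-cells is homeomorphic to $\R^n$ \cite{Bro}.
\item[(F3)] For $q=2k+1\geq3$, the group of the $(2,q)$ torus knot is the nonabelian group
\[H_q=\langle x,y\mid x^2=y^q\rangle.\]
The element $xy^{-k}$ is a meridian. Together with the central element $x^2$, it forms a basis for the fundamental group of the boundary torus of the exterior \cite[Ch.~3]{BZ}.
\end{enumerate}

Three more standard facts are stated in Section \ref{indec}. They serve only to prove the words ``noncyclic, indecomposable'' in Theorem \ref{closed}, and are not needed for Theorem \ref{open}.

\begin{note}\label{contractible}
The splitters below are automatically contractible. They are simply connected by Van Kampen's theorem and acyclic by the Mayer--Vietoris sequence, so Whitehead's theorem applies.
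\end{note}

\subsection{History and Related Work}

Glaser found closed splitters other than the ball in each dimension $n\geq4$ \cite{Gla65}, \cite{Gla66}. Garity, Repov\v{s}, and Wright found uncountably many open splitters in dimension 3 \cite{GRW}.

Sparks obtains Theorem \ref{closed} by collapsing his Jester's manifolds to a spine made of two collapsible pieces. He distinguishes them using Mazur's group calculation \cite{Maz} and a theorem of Wright on pseudo-handles \cite{Wri}. Calcut and Du have recently distinguished the Jester's manifolds with ordinary 2-handles by means of hyperbolic Dehn filling and Mostow--Prasad rigidity \cite{CaDu}. For Theorem \ref{open}, Sparks forms connected sums at infinity. He proves that these do not depend on the rays used, finds rays compatible with a given splitting, and classifies certain inverse sequences of free products up to pro-isomorphism. Our examples are constructed differently, and none of these steps is needed for them.

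Several ingredients are borrowed. Gluing two knot exteriors to get a homology sphere, and using slice discs to build contractible 4-manifolds, are in Gordon's paper \cite{Gor}. The filling of a splice of slice knots used here belongs to that circle of ideas, and we do not claim it as new. Our disc is the standard slice disc for the sum of a knot and its inverse \cite{FoMi}. The use of infinite sums to get uncountably many open manifolds is due to Curtis and Kwun \cite{CuKw}, and Sparks applied it to splitters. The representation in Lemma \ref{perm}(b) comes from a triangle group, as does Mazur's. What we add is the observation that the plumbing is visibly a splitter, in a way that survives infinite sums, and a choice of knots for which a finite count separates the sums.

\section{The Plumbed Manifolds}

Let $I=[0,1]$, let $D=[-1,1]^2$, and let $S^1=\partial D$, with an orientation and a base point $s$. Fix an odd prime $q=2k+1$.

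\subsection{A Knotted Disc in the 4-Ball}

Divide the $(2,q)$ torus knot into two arcs $\alpha$ and $\alpha'$ with common endpoints. Write a tubular neighborhood of the knot as $(\alpha\cup\alpha')\times D$, and let $Z$ be its closed complement in $S^3$. By (F3) we can choose the product structure so that, at a base point over one endpoint of $\alpha$, the circle $S^1$ represents $xy^{-k}$ and the loop running along $\alpha\times\{s\}$ and then $\alpha'\times\{s\}$ represents $x^2$.

The closed complement of the ball $\alpha'\times D$ is the 3-ball $Z\cup(\alpha\times D)$. Multiply this 3-ball by $I$, put $E=Z\times I$, and identify the disc $\alpha\times I$ with $D$. We get
\begin{equation}\label{ball}
E\cup(D\times D)\approx\B^4,\qquad E\cap(D\times D)=D\times S^1.
\end{equation}
The boundary of $E$ is the union of the solid torus $D\times S^1$ and
\[X=(Z\times\partial I)\cup(\alpha'\times S^1\times I).\]
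These meet in $\partial X=S^1\times S^1$. The boundary of the ball \eqref{ball} is $X\cup(S^1\times D)$, so $X$ is a knot exterior. Let $\lambda$ and $\mu$ be the classes in $\pi_1(X)$ of $S^1\times\{s\}$ and $\{s\}\times S^1$.

Up to homotopy, $X$ is two copies of $Z$ joined along the meridional annulus $\alpha'\times S^1$. Thus $\pi_1(X)$ is the free product of two copies of $H_q$ amalgamated over the meridian. The loop $\lambda$ runs out along $\alpha$ in the first copy and back along $\alpha$ in the second. (We identify $\alpha\times I$ with $D$ so that base points and directions agree with this description.) Inserting a trip along $\alpha'$ and back at the halfway point shows that $\lambda$ is $x^2$ in the first copy followed by $x^{-2}$ in the second. In summary,
\begin{equation}\label{knotgroup}
\begin{gathered}
\pi_1(X)=\langle x_1,y_1,x_2,y_2\mid x_1^2=y_1^q,\ x_2^2=y_2^q,\ x_1y_1^{-k}=x_2y_2^{-k}\rangle,\\
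\mu=x_1y_1^{-k}=x_2y_2^{-k},\qquad \lambda=x_1^2x_2^{-2}.
\end{gathered}
\end{equation}

\subsection{The Manifolds $M_q$}

We now plumb two copies of the ball \eqref{ball}. The attaching regions are shrunk slightly to leave room for forming sums later.

\begin{defn}
Let $C=D\times D$. Its boundary contains the disjoint solid tori
\[P=\tfrac12D\times S^1,\qquad Q=S^1\times\tfrac12D.\]
Let $E'$ be a second copy of $E$; primes will mark everything belonging to this copy. Attach $E$ and $E'$ to $C$ along their copies of $D\times S^1$ by the maps
\[f(z,w)=(z/2,w)\in P,\qquad f'(z,w)=(w,z/2)\in Q.\]
Call the resulting compact 4-manifold $M_q$, and put $A=C\cup E$ and $B=C\cup E'$.
\end{defn}

\begin{prop}\label{Msplits}
$M_q=A\cup_C B$ is a splitting into closed $4$-balls.
\end{prop}

\begin{proof}
Since $E$ and $E'$ are disjoint, $A\cap B=C$. The closure of $\partial C-P$ is the solid torus $S^1\times D$ with an external collar on its boundary. Hence $f\colon D\times S^1\to P$ extends to a homeomorphism of $\partial C$, and then by coning to a homeomorphism of $D\times D$. Together with the identity on $E$, this carries the ball \eqref{ball} onto $A$. Exchanging the factors of $C$ gives the same conclusion for $B$.
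\end{proof}

Let $R$ be the closure of $\partial C-(P\cup Q)$. It is a product $S^1\times S^1\times I$, and radial projection of each coordinate of $C$ gives the projection to $S^1\times S^1$. We have $\partial M_q=X\cup R\cup X'$. By the formulas for $f$ and $f'$, the first circle factor of $R$ is homotopic to both $\lambda$ and $\mu'$, and the second to both $\mu$ and $\lambda'$. Van Kampen's theorem gives
\begin{equation}\label{G}
G_q:=\pi_1(\partial M_q)=\bigl(\pi_1(X)*\pi_1(X')\bigr)\big/\bigl(\lambda=\mu',\ \mu=\lambda'\bigr).
\end{equation}

\section{The Boundary Groups}

\subsection{Permutation Representations}

Let $\Sigma_d$ be the symmetric group on $d$ letters.

\begin{lemma}\label{perm}
\emph{(a)} If $d<q$, every homomorphism $G_q\to\Sigma_d$ is trivial.

\emph{(b)} There is a nontrivial homomorphism $G_q\to\Sigma_{2q+1}$.
\end{lemma}

\begin{proof}
(a) Denote elements and their images in $\Sigma_d$ by the same letters. The order of $y_i$ is prime to $q$, so $y_i$ is a power of $y_i^q=x_i^2$ and commutes with $x_i$. Therefore
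\[\mu^q=x_i^qy_i^{-kq}=x_i^{q-2k}=x_i,\qquad \mu^2=x_i^2y_i^{-2k}=y_i^{q-2k}=y_i.\]
In particular $x_1=x_2$, so $\lambda=1$. In the same way $\lambda'=1$. Now \eqref{G} gives $\mu=\mu'=1$, and every generator is a power of $\mu$ or $\mu'$.

(b) On the letters $0,1,\dots,2q$, let
\[\sigma=(0,1)(q,q+1),\qquad \tau=(1,\dots,q)(q+1,\dots,2q).\]
Then $\sigma^2=\tau^q=1$. Composing from right to left,
\[c:=\sigma\tau=(0,1,\dots,q-1,\ q+1,\dots,2q,\ q)\]
is a cycle of length $2q+1$. Send
\[x_1\mapsto\sigma,\qquad y_1\mapsto\tau^2,\qquad x_2\mapsto c^q,\qquad y_2\mapsto c^2.\]
The relations $x_i^2=y_i^q$ hold. Also $x_1y_1^{-k}\mapsto\sigma\tau^{1-q}=c$ and $x_2y_2^{-k}\mapsto c^{q-2k}=c$. So this defines a homomorphism on $\pi_1(X)$, with $\mu\mapsto c$ and $\lambda\mapsto c^{-2q}=c$. Use the same formulas on $\pi_1(X')$. All four of $\mu,\lambda,\mu',\lambda'$ go to $c$, so the relations in \eqref{G} hold.
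\end{proof}

From now on fix odd primes $p_1<p_2<\cdots$ with $p_{n+1}>2p_n+1$. Lemma \ref{perm} then says that
\begin{equation}\label{triangular}
|\Hom(G_{p_n},\Sigma_{2p_n+1})|>1,\qquad |\Hom(G_{p_m},\Sigma_{2p_n+1})|=1\quad\text{for } m>n.
\end{equation}
In particular the groups $G_{p_n}$ are pairwise nonisomorphic.

\subsection{Indecomposability}\label{indec}

We recall three facts. By the Loop Theorem, the boundary torus of a nontrivial knot exterior is $\pi_1$-injective \cite[Ch.~4]{Rol}. By the Kurosh Subgroup Theorem, a subgroup $\Z^2$ of a free product $F_1*F_2$ is conjugate into a factor. By normal forms, an element of $F_1*F_2$ commuting with a nontrivial element of $F_1$ lies in $F_1$. For the last two see \cite[Ch.~IV]{LySc}.

\begin{prop}\label{indecomposable}
$G_q$ is noncyclic and indecomposable.
\end{prop}

\begin{proof}
The amalgam $\pi_1(X)$ contains its two copies of $H_q$, so it is nonabelian and $X$ is the exterior of a nontrivial knot. Thus $\langle\mu,\lambda\rangle\cong\Z^2$, and \eqref{G} is a free product amalgamated over $\Z^2$. It follows that $\pi_1(X)$ and $\pi_1(X')$ embed in $G_q$, which is therefore noncyclic.

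Suppose $G_q=F_1*F_2$. After conjugating and renaming the factors, we may assume $\langle\mu,\lambda\rangle\subset F_1$. The element $x_i^2$ commutes with $\mu\neq1$, so it lies in $F_1$. It is nontrivial and commutes with $x_i$ and $y_i$, so these lie in $F_1$ too. Since $\mu'=\lambda\in F_1$, the same reasoning puts $x_i'$ and $y_i'$ in $F_1$. Hence $F_2=1$.
\end{proof}

The manifolds $M_{p_1},M_{p_2},\dots$ thus satisfy the first sentence of Theorem \ref{closed}. Their interiors are treated in the next section, as sums with one summand.

\section{Sums of the Plumbed Manifolds}

\subsection{Boundary Sums and a Count at Infinity}

Let $q_1,q_2,\dots$ be a nonempty finite or infinite sequence of odd primes. Let $Y_i$ be a copy of $M_{q_i}$, with either orientation, and denote its pieces by $A_i$, $B_i$, $C_i$, and so on. Choose two disjoint 3-balls in $\intr R_i$, a left one and a right one. Glue the right ball of $Y_i$ to the left ball of $Y_{i+1}$, reversing orientation, and put
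\begin{equation}\label{sum}
V=Y_1\bdrysum Y_2\bdrysum\cdots,\qquad W=\intr V.
\end{equation}
Any choice of balls and gluing maps will do.

The following number is all that we need from the fundamental group at infinity. (See \cite{Gui} for the general theory.)

\begin{defn}
A compact subset $K$ of an open manifold $U$ is \emph{admissible} if $U-K$ is connected and
\[\pi_1(U-L)\longrightarrow\pi_1(U-K)\]
is onto for every compact $L\supset K$ with $U-L$ connected. For $d\geq1$ set
\[\nu_d(U)=\sup\bigl\{\,|\Hom(\pi_1(U-K),\Sigma_d)| : K\text{ admissible}\,\bigr\}.\]
\end{defn}

Neither the surjectivity nor the count depends on a base point. By its definition, $\nu_d$ is a homeomorphism invariant.

\begin{prop}\label{count}
For $W$ as in \eqref{sum}, $\ \nu_d(W)=\prod_i|\Hom(G_{q_i},\Sigma_d)|$.
\end{prop}

\begin{proof}
Let $V_n=Y_1\cup\dots\cup Y_n$. Its boundary is the connected sum of $\partial Y_1,\dots,\partial Y_n$, so
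\[\Gamma_n:=\pi_1(\partial V_n)\cong G_{q_1}*\dots*G_{q_n},\qquad |\Hom(\Gamma_n,\Sigma_d)|=\prod_{i\leq n}|\Hom(G_{q_i},\Sigma_d)|.\]
By a \emph{core} of $V_n$ we mean the compact set left after removing the part $\partial V_n\times[0,1)$ of a collar $\partial V_n\times[0,1]$. Every compact subset of $W$ lies in some $\intr V_n$, and hence in a core.

We claim that a core $K$ of $V_n$ is admissible, with $\pi_1(W-K)\cong\Gamma_n$. For every compact $L\subset W$, the inclusion $W-L\subset V-L$ is the inclusion of the interior of a manifold, and so is a homotopy equivalence. We may therefore take complements in $V$.

Let $T$ be the union of the $Y_i$ with $i>n$. It is simply connected, because the $Y_i$ are, and it meets $V_n$ in a 3-ball $\beta\subset\partial V_n$. (If $Y_n$ is the last summand, $T$ and $\beta$ are empty.) The space $V-K$ deformation retracts along the collar to $\partial V_n\cup T$. So it is connected, and by Van Kampen's theorem both inclusions
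\[\partial V_n-\beta\ \subset\ \partial V_n\ \subset\ V-K\]
induce isomorphisms of fundamental groups. But $\partial V_n-\beta$ lies in $\partial V$, so it lies in $V-L$ for every compact $L$ with $K\subset L\subset W$. Hence $\pi_1(V-L)\to\pi_1(V-K)$ is onto whenever $V-L$ is connected. This proves the claim.

The claim gives $\nu_d(W)\geq|\Hom(\Gamma_n,\Sigma_d)|$ for all $n$. Conversely, any admissible set lies in a core of some $V_n$. The fundamental group of its complement is then a quotient of $\Gamma_n$, and has at most $|\Hom(\Gamma_n,\Sigma_d)|$ homomorphisms to $\Sigma_d$.
\end{proof}

\subsection{Uncountably Many Sums}

For a nonempty set $J$ of positive integers, let $W_J$ be the open manifold \eqref{sum} formed from the sequence $(p_n)_{n\in J}$.

\begin{prop}\label{distinct}
If $J\neq J'$, then $W_J\not\approx W_{J'}$.
\end{prop}

\begin{proof}
Let $n$ be the least integer belonging to exactly one of the two sets, say to $J$, and let $d=2p_n+1$. Compare the products for $\nu_d(W_J)$ and $\nu_d(W_{J'})$ in Proposition \ref{count}. Every factor is a positive integer, since the groups $G_q$ are finitely generated. The factors with index less than $n$ are the same in both products. By \eqref{triangular}, those with index greater than $n$ equal 1, and the factor with index $n$, which occurs only for $J$, exceeds 1. So $\nu_d(W_{J'})<\nu_d(W_J)<\infty$.
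\end{proof}

\subsection{The Sums Split}

\begin{prop}\label{Wsplits}
Every manifold $W$ as in \eqref{sum} is an open splitter.
\end{prop}

\begin{proof}
Let $\mathcal A$, $\mathcal B$, $\mathcal C$ be the unions of the $A_i$, the $B_i$, and the $C_i$. The gluing balls were chosen in $R_i$, which lies in the boundary of each of $A_i$, $B_i$, and $C_i$. By Proposition \ref{Msplits} and (F1), each $A_1\cup\dots\cup A_n$ is a 4-ball. The interiors of these balls increase to $\intr\mathcal A$, so $\intr\mathcal A\approx\R^4$ by (F2). Likewise $\intr\mathcal B\approx\intr\mathcal C\approx\R^4$.

The sets $\mathcal E=\bigcup E_i$ and $\mathcal E'=\bigcup E_i'$ are disjoint and closed in $V$. The open subset $V-\mathcal E'$ of $V$ is obtained from $\mathcal A$ by deleting the solid tori $Q_i$, which lie in $\partial\mathcal A$. Taking manifold interiors gives the first of the equalities
\[\intr\mathcal A=W-\mathcal E',\qquad \intr\mathcal B=W-\mathcal E,\qquad \intr\mathcal C=W-(\mathcal E\cup\mathcal E'),\]
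and the other two follow in the same way. As $\mathcal E\cap\mathcal E'=\emptyset$, we conclude that $W=\intr\mathcal A\cup_{\intr\mathcal C}\intr\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{closed} and \ref{open}]
The $W_J$ are open splitters by Proposition \ref{Wsplits}, contractible by Note \ref{contractible}, and pairwise nonhomeomorphic by Proposition \ref{distinct}. There are continuum many sets $J$, which proves Theorem \ref{open}.

The $M_{p_n}$ are contractible closed splitters by Proposition \ref{Msplits} and Note \ref{contractible}. Their boundary groups are pairwise nonisomorphic by \eqref{triangular}, and noncyclic and indecomposable by Proposition \ref{indecomposable}. Their interiors are the manifolds $W_{\{n\}}$. This proves Theorem \ref{closed}.
\end{proof}

Sparks's application to Davis manifolds also follows. By a theorem of Ancel and Siebenmann, a Davis manifold built from a compact contractible manifold $M$ is homeomorphic to $\intr(M\bdrysum-M\bdrysum M\bdrysum-M\bdrysum\cdots)$; see \cite{Gui}.

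\begin{cor}
Some $4$-dimensional Davis manifold other than $\R^4$ is an open splitter.
\end{cor}

\begin{proof}
Take $M=M_3$. The interior of the alternating sum splits by Proposition \ref{Wsplits}. It has $\nu_7=\infty$ by Proposition \ref{count} and Lemma \ref{perm}(b). On the other hand $\nu_7(\R^4)=1$, since every compact subset of $\R^4$ lies in a round ball.
\end{proof}

\end{document}
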